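\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ran}{\mathcal{R}}
\newcommand{\Nul}{\mathcal{N}}

\begin{document}

\title[Hodge decompositions of cooperative games]{Two axioms characterize the Hodge decompositions of cooperative games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the theorem of Stern and Tettenhorst on the Hodge decomposition of a cooperative game to a characterization, valid for all edge weights and all connected graphs of feasible coalitions. A rule for forming component games is a weighted Hodge decomposition if and only if it is additive and the payoff vector at each coalition lies in the relative interior of the convex hull of the payoff vectors proposed by its neighbors. Efficiency, the null-player property, linearity, and the existence of the weights all follow. For efficient rules on the full hypercube, it is enough to test the condition on two players at a time, while for every $n\geq3$ it is not enough to test one player at a time. Finally, we determine which weights yield the Shapley value, and we obtain the weighted Shapley values from suitable edge weights.
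\end{abstract}

\maketitle

\section{Introduction}

The value of \citet{Shapley1953} divides the worth of the grand coalition among the players of a cooperative game, and much of its appeal lies in the fact that a few axioms force it. \citet{StTe2019} extended this division to every coalition. Using the combinatorial Hodge decomposition on the hypercube graph, they wrote a game as a sum of component games, one per player. Their main theorem states that the components have efficiency, null-player, symmetry, and linearity properties, and hence give the Shapley value at the grand coalition. They also treated weighted graphs and subgraphs, which model reluctance or refusal to cooperate. Unlike Shapley's theorem, however, theirs runs in one direction only: there are decompositions with all four properties that arise from no choice of weights.

In this paper, we give conditions that are both necessary and sufficient. If a coalition $S$ is reached from a neighboring coalition $T$ by the arrival or departure of one player, a natural proposal is to keep the payoffs of $T$ and to credit that player with the whole change in worth. Different neighbors make different proposals. We say that a rule has the \emph{compromise property} if its payoff vector at $S$ is always an average of these proposals with positive coefficients, which may depend on the coalition and on the game in any way. Our main result, Theorem~\ref{thm:main}, is that the additive rules with this property are exactly the weighted Hodge decompositions. It holds for a fixed set of players and for every connected graph of feasible coalitions. The axioms mention no inner product, edge weight, or Laplacian, and the work lies in showing that one symmetric system of weights serves for all games.

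We then ask how far the hypothesis can be weakened. On the full hypercube, an additive and efficient rule need only satisfy the compromise property for two players at a time. The most attractive version would ask only that each player's own payoff lie between the worst and best proposals for that player. We show that this version is false for every number of players $n\geq3$. We also single out the symmetric and unweighted decompositions, find all weights that give the Shapley value, and answer a question of \citet{StTe2019} about the weighted Shapley values of \citet{KaSa1987}.

The closest earlier result is due to \citet{Lim2021a,Lim2022}, who characterized the \emph{unweighted} decomposition on the \emph{full} hypercube by five axioms, imposed on all finite player sets at once. These are efficiency, linearity, symmetry, a strengthened null-player axiom, and a reflection identity. For weighted graphs, \citet{Lim2021b} represented the components as path integrals along a given reversible Markov chain, and \citet{MaVa2023} studied a variant in which several players move together. We know of no earlier characterization of the weighted or restricted decompositions. The compromise property itself is a local analog of the reasonableness bounds of \citet{Milnor1952} and of the convex hull of marginal vectors studied by \citet{Weber1988}. The proposals are those that appear in the recursive formula for the Shapley value (\citet{MaOw1989,HaMa1996}).

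\section{Preliminaries}

\subsection{Games on subgraphs of the hypercube}

Let $N=\{1,\ldots,n\}$ be the set of players. The \emph{hypercube graph} has the subsets of $N$ as its vertices and an edge $(S,S\cup\{i\})$, called an \emph{$i$-edge}, whenever $i\notin S$. Let $G=(V,E)$ be a connected subgraph, not necessarily induced, with $\emptyset\in V$ and $E\neq\emptyset$. We write $T\sim S$ for adjacency in $G$ and $E_i$ for the set of $i$-edges of $G$. A \emph{game} is a function $v\colon V\to\R$ with $v(\emptyset)=0$.

Let $\ell^2(V)$ and $\ell^2(E)$ be the spaces of real functions on vertices and edges, with their standard inner products. Edge functions are extended to reversed edges by $f(T,S)=-f(S,T)$. For $F\subset E$, we write $\ell^2(F)$ for the edge functions vanishing outside $F$, and $\chi_e$ is the indicator function of an oriented edge $e$. The \emph{gradient} of $u\in\ell^2(V)$ is $\dd u(T,S)=u(S)-u(T)$. The function $\dd_iu$ equals $\dd u$ on $E_i$ and zero elsewhere, and for $y\in\R^N$ we put $\dd_y=\sum_iy_i\dd_i$.

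We will use three features of the hypercube.
\begin{enumerate}[label=(H\arabic*)]
\item No two $i$-edges share a vertex. Hence every element of $\ell^2(E_i)$ equals $\dd_iv$ for some game $v$.
\item In each component of $G-E_i$, either all coalitions contain $i$ or none do. Hence every $i$-edge joins two different components.
\item For $i\neq j$, each component of $(V,E_i\cup E_j)$ is either a path (possibly a single vertex) or a $4$-cycle, which we call an \emph{$ij$-square}.
\end{enumerate}

\subsection{Hodge decomposition and component games}

A \emph{weight} assigns a number $w(S,T)=w(T,S)>0$ to each edge. Let
\[
(\dd_w^\ast f)(S)=\sum_{T\sim S}w(T,S)f(T,S),
\]
and write $\dd^\ast$ when $w\equiv1$. Elements of the kernel $\Nul(\dd^\ast)$, which is the orthogonal complement of the range $\Ran(\dd)$, are called \emph{circulations}. In general, $\Nul(\dd_w^\ast)$ is spanned by the functions $k_{C,w}$ that equal $1/w$ along a directed cycle $C$ and vanish elsewhere. The combinatorial Hodge decomposition is the direct sum
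\[
\ell^2(E)=\Ran(\dd)\oplus\Nul(\dd_w^\ast).
\]
The \emph{component game} $v_{i,w}$ is the unique game with $\dd_iv-\dd v_{i,w}\in\Nul(\dd_w^\ast)$, and we call $v\mapsto(v_{i,w})_{i\in N}$ the \emph{Hodge rule} with weight $w$.

\begin{theorem}[{\citet[Theorems 3.4 and 4.1]{StTe2019}}]\label{thm:ST}
On the hypercube graph, the components $v_i=v_{i,w}$ have the following properties.
\begin{enumerate}[label=(\alph*)]
\item Efficiency: $\sum_iv_i=v$.
\item Null-player property: if $\dd_iv=0$, then $v_i=0$.
\item Symmetry, provided that $w$ is invariant under permutations: for each permutation $\sigma$ of $N$, we have $(v\circ\sigma)_i=v_{\sigma(i)}\circ\sigma$.
\item Linearity: $v\mapsto v_i$ is linear.
\end{enumerate}
When $w$ is invariant under permutations, $v_i(N)$ is the Shapley value $\phi_i(v)$.
\end{theorem}

We will also need the following theorem of the alternative.

\begin{lemma}[\citet{Stiemke1915}]\label{lem:stiemke}
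A linear subspace of $\R^m$ contains no nonzero vector with nonnegative entries if and only if it is orthogonal to some vector with strictly positive entries.
\end{lemma}

\section{Characterization of Hodge decompositions}

\subsection{The compromise property}

A \emph{rule} is any map sending each game $v$ to a family of games $(v_i)_{i\in N}$; we do not assume that they sum to $v$. A rule is \emph{additive} if $(v+v')_i=v_i+v_i'$. For $T\sim S$, the \emph{proposal} of $T$ at $S$ is the vector with entries
\[
b_i(T,S)=v_i(T)+\dd_iv(T,S),\qquad i\in N .
\]

\begin{definition}
A rule has the \emph{compromise property} if, for each game $v$ and each $S\in V$, there are numbers $q_T>0$, for $T\sim S$, that sum to $1$ and satisfy
\[
v_i(S)=\sum_{T\sim S}q_T\,b_i(T,S)\qquad\text{for all }i\in N.
\]
Equivalently, $(v_i(S))_{i\in N}$ lies in the relative interior of the convex hull of the proposals at $S$.
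\end{definition}

\begin{example}
In the three-player glove game, $v(S)=1$ if $S$ contains player $1$ and some other player, and $v(S)=0$ otherwise. The unweighted Hodge rule pays $(\frac58,\frac38,0)$ at $\{1,2\}$ and $(\frac58,0,\frac38)$ at $\{1,3\}$ \citep[Table~1]{StTe2019}. The proposals at $\{1\}$ are therefore $(0,0,0)$, $(\frac58,-\frac58,0)$, and $(\frac58,0,-\frac58)$. The payoff at $\{1\}$ is their mean, $(\frac5{12},-\frac5{24},-\frac5{24})$.
\end{example}

\begin{theorem}\label{thm:main}
Let $G$ be any connected subgraph of the hypercube graph as above. A rule on $G$ is additive and has the compromise property if and only if it is the Hodge rule for some weight $w$. Two weights give the same rule if and only if their ratio is constant along every cycle of $G$. In particular, on the hypercube graph, $w$ is unique up to a positive factor.
\end{theorem}

\begin{remark}\label{rmk:independence}
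Additivity cannot be omitted, since we could use different weights for different games. Nor can $q_T>0$ be relaxed to $q_T\geq0$. On the hypercube with $n\geq2$, let $v_i(S)$ be the Shapley value of $i$ in the subgame on $S$, or zero if $i\notin S$. By the recursive formula for the Shapley value, the payoff at $S\neq\emptyset$ is the mean of the proposals of the coalitions $S\setminus\{j\}$, $j\in S$. At $\emptyset$, every proposal is zero. This rule also satisfies (a)--(d) of Theorem~\ref{thm:ST}. It is not a Hodge rule, since every $\dd_iv-\dd v_i$ vanishes on the edges at $\emptyset$, whereas for a Hodge rule these functions span $\Nul(\dd_w^\ast)$.
\end{remark}

The proof of Theorem~\ref{thm:main} takes up the rest of this section. We first recast the problem in terms of a subspace of $\ell^2(E)$. We then find elements of this subspace on each square, and use them to show that the problem is inherited by the components of $G-E_i$. This makes an induction possible.

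\subsection{From rules to projections}

For $r\in\ell^2(E)$, the \emph{values of $r$ at $S$} are the numbers $r(T,S)$, $T\sim S$. We say that $r$ is \emph{mixed at $S$} if these values are all zero or include both signs, and \emph{mixed} if this holds at every vertex. The \emph{residuals} of a rule are
\[
r_i=\dd_iv-\dd v_i,\qquad\text{so that}\qquad r_i(T,S)=b_i(T,S)-v_i(S).
\]
By Lemma~\ref{lem:stiemke}, the compromise property holds if and only if
\begin{equation}\label{eqn:y}
\sum_{i\in N}y_ir_i\ \text{ is mixed for every game }v
\end{equation}
for all $y\in\R^N$. The following maximum principle applies to any connected graph.

\begin{lemma}\label{lem:max}
If $X$ is a nonempty set of vertices and $\dd u$ is mixed at every vertex outside $X$, then $u$ attains its maximum and its minimum on $X$. In particular, a mixed gradient is zero.
\end{lemma}

\begin{proof}
At a maximizer $S$, the values of $\dd u$ are nonnegative. If $S\notin X$, they must vanish, so all neighbors of $S$ are maximizers. By connectedness, some maximizer lies in $X$. Minima are treated in the same way, and the last claim follows by taking $X$ to be a single vertex.
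\end{proof}

\begin{proposition}\label{prop:projection}
A rule with the compromise property is efficient. If a rule is additive and efficient, and \eqref{eqn:y} holds for the coordinate vectors $y$, then there is a linear projection $P$ of $\ell^2(E)$ onto $\Ran(\dd)$ such that $\dd v_i=P\dd_iv$ for all $v$ and $i$.
\end{proposition}

\begin{proof}
For $y=(1,\ldots,1)$, condition \eqref{eqn:y} says that $\dd(v-\sum_iv_i)$ is mixed. It is therefore zero, which gives efficiency.

Now assume the hypotheses of the second statement. If $\dd_iv=0$, then $r_i=-\dd v_i$ is mixed, so $v_i=0$. By additivity, $v_i$ depends only on $\dd_iv$. By (H1), the formula $P\dd_iv=\dd v_i$ thus defines an additive map on each $\ell^2(E_i)$, and hence on their direct sum $\ell^2(E)$. It takes values in $\Ran(\dd)$, and $P\dd v=\dd v$ by efficiency.

It remains to show that $t\mapsto P(t\chi_e)$ is linear for each edge $e=(T,S)$. Write $P(t\chi_e)=\dd u$, so that $r=t\chi_e-\dd u$ is mixed. By Lemma~\ref{lem:max}, the extreme values of $u$ are $u(S)$ and $u(T)$. Changing the sign of $t$ if necessary, suppose that $S$ is a maximizer. Then $r(T',S)\leq0$ for all $T'\neq T$, so $r(T,S)\geq0$, that is, $u(S)-u(T)\leq t$. It follows that $\lvert\dd u\rvert\leq\lvert t\rvert$ on every edge. An additive function of a real variable that is bounded near zero is linear.
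\end{proof}

A projection $P$ onto $\Ran(\dd)$ is determined by its kernel $K$, which is a complement of $\Ran(\dd)$. Write $\Pi=I-P$ for the projection onto $K$, so that $\sum_iy_ir_i=\Pi\dd_yv$.

\begin{definition}
A complement $K$ of $\Ran(\dd)$ is \emph{admissible} if $\Pi\dd_yv$ is mixed for all $y\in\R^N$ and $v\in\ell^2(V)$. Equivalently, every element of $K$ of the form $\dd_yv-\dd u$ is mixed.
\end{definition}

This definition makes sense for every connected subgraph of the hypercube, whether or not it contains $\emptyset$. Our goal is to show that an admissible $K$ equals $\Nul(\dd_w^\ast)$ for some $w$. The last step will be the following criterion. It is a form of the familiar fact that the representation of a graphic matroid is unique up to scaling (\citet{BrLu1976}).

\begin{lemma}\label{lem:reversible}
Let $K$ be a complement of $\Ran(\dd)$. Suppose that for each vertex $S$ there is a $q^S\in K^\perp$ that is supported on the edges at $S$ and has positive values at $S$. Then $K=\Nul(\dd_w^\ast)$ for some weight $w$.
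\end{lemma}

\begin{proof}
Since $\dim K^\perp=\lvert V\rvert-1$, there is a nontrivial relation $\sum_S\pi(S)q^S=0$. On an edge $(T,S)$, it reads $\pi(S)q^S(T,S)=\pi(T)q^T(S,T)$. As $G$ is connected, $\pi$ has a constant nonzero sign, which we take to be positive. Then $w(T,S)=\pi(S)q^S(T,S)$ is a weight, and $(\dd_w^\ast r)(S)=\pi(S)\langle q^S,r\rangle=0$ for $r\in K$. Hence $K\subset\Nul(\dd_w^\ast)$, and the dimensions agree.
\end{proof}

\subsection{Squares and pairs of players}\label{sec:squares}

In this subsection and the next, $G$ is $2$-connected and $K$ is admissible. In this subsection, we use admissibility only for vectors $y$ with at most two nonzero entries.

A limit of mixed functions need not be mixed. The next lemma says what survives.

\begin{lemma}\label{lem:perturb}
Let $e=(T,S)$ be an edge, and let $\Lambda\subset\ell^2(E)$ be a subspace containing $\chi_e$. Suppose that $\Pi f$ is mixed at $S$ for all $f$ in a dense subset of $\Lambda$. If $f\in\Lambda$ and the values of $\Pi f$ at $S$ are nonnegative, then $\Pi f(e)=0$.
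\end{lemma}

\begin{proof}
By (H1), $\Pi\chi_e=\chi_e-\dd u$ is mixed. Since $\chi_e$ is not, $u$ is nonconstant. By Lemma~\ref{lem:max}, its two extreme values are $u(S)\neq u(T)$. No vertex $S'\neq S$ has $u(S')=u(S)$. Indeed, $\dd u$ is mixed at such a vertex, so all of its neighbors would share this extreme value, and since $G-S$ is connected, so would $T$. Thus the numbers
\[
\Pi\chi_e(T',S)=u(T')-u(S),\qquad T'\sim S,\quad T'\neq T,
\]
are nonzero and of one sign.

If $\Pi f(e)>0$, then for small $\varepsilon$ of that sign, all values of $\Pi(f+\varepsilon\chi_e)$ at $S$ are strictly positive. This remains true on a neighborhood of $f+\varepsilon\chi_e$ in $\Lambda$, contradicting the density assumption.
\end{proof}

Fix $i\neq j$, and give each $ij$-square $Q$ a cyclic direction. Let $\alpha_Q(f)$ and $\beta_Q(f)$ be the sums of $f$ over the $i$-edges and the $j$-edges of $Q$, respectively, in this direction. Let $\lambda\neq0$. By (H3), a function $f\in\ell^2(E_i\cup E_j)$ has the form $\lambda\dd_iv+\dd_jv$ if and only if
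\begin{equation}\label{eqn:square}
\alpha_Q(f)+\lambda\beta_Q(f)=0
\end{equation}
for every $ij$-square $Q$. In that case, $\Pi f$ is mixed.

\begin{lemma}\label{lem:square}
For each square $Q$, there is a $k_Q\in K$ that is supported on $Q$ and positive along $Q$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the four-dimensional space of edge functions supported on $Q$. Those $f\in\Lambda$ with $\alpha_Q(f)\beta_Q(f)\neq0$ form a dense subset, and each satisfies \eqref{eqn:square} for some $\lambda\neq0$. For these $f$, the function $\Pi f$ is mixed. Writing $Pf=\dd u$, we see from Lemma~\ref{lem:max} that $u$ attains its maximum and minimum on $Q$. By continuity, this last statement holds for all $f\in\Lambda$.

The gradients on $Q$ form a space of dimension three, so there is a nonzero $k\in\Lambda$ such that $Pk$ vanishes on $Q$. The corresponding $u$ is constant on $Q$, hence everywhere, and so $k=\Pi k\in K$. Lemma~\ref{lem:perturb}, applied to $\pm k$ and to each edge of $Q$, shows that $k$ is mixed at each vertex of $Q$. Thus $k$ has the same sign on consecutive edges of $Q$, and we take $k_Q=\pm k$.
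\end{proof}

\begin{lemma}\label{lem:pair}
Let $f\in\ell^2(E_i\cup E_j)$ and $r=\Pi f$. Suppose that the values of $r$ at $S$ are nonnegative and not all zero. Then $S$ lies on an $ij$-square $Q$, the function $r$ vanishes on the two edges of $Q$ at $S$, and the sum of $r$ around $Q$ is nonzero.
\end{lemma}

\begin{proof}
Let $\Omega$ be the finite set consisting of $0$ and the negative numbers $-\alpha_{Q'}(k_{Q'})/\beta_{Q'}(k_{Q'})$, where $Q'$ ranges over the $ij$-squares. Suppose that $\lambda\notin\Omega$ and that $g\in\ell^2(E_i\cup E_j)$ satisfies \eqref{eqn:square} for the $ij$-square through $S$, if there is one. The $ij$-squares are disjoint, so by adding multiples of $k_{Q'}$ for the remaining squares, we can make $g$ satisfy \eqref{eqn:square} for all of them. Since $\Pi k_{Q'}=k_{Q'}$, this does not change the values of $\Pi g$ at $S$. Hence $\Pi g$ is mixed at $S$.

As $r$ is not mixed at $S$, there must be an $ij$-square $Q$ through $S$. The functions $g$ just considered include all those outside finitely many hyperplanes, so Lemma~\ref{lem:perturb} gives the second claim. Finally, $1\notin\Omega$, so $\alpha_Q(f)+\beta_Q(f)\neq0$. This is the sum of $r$ around $Q$, because $f-r$ is a gradient.
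\end{proof}

\subsection{Deleting the edges of one player}

Fix a player $i$ with $E_i\neq\emptyset$. For each component $H$ of $G-E_i$, let $K_H$ consist of the elements of $K$ supported on $H$. We first show that there are enough of these.

\begin{lemma}\label{lem:local}
For each edge $e$ of $H$, there is an $r\in K_H$ such that the restriction of $r-\chi_e$ to $H$ is a gradient on $H$.
\end{lemma}

\begin{proof}
Say that $e$ is a $j$-edge, and put $\Lambda_0=\ell^2(E_i)$ and $\Lambda=\Lambda_0+\R\chi_e$. Number the components of $G-E_i$ as $H_1,\ldots,H_c=H$, so that for each $m<c$ some $i$-edge $e_m$ joins a vertex $S_m$ of $H_m$ to a later component. Let $F=E_i\setminus\{e_1,\ldots,e_{c-1}\}$, and let $U_m$ be the set of vertices of $H_1\cup\cdots\cup H_m$. We claim that for $0\leq m<c$ and $r\in\Pi\Lambda$,
\begin{equation}\label{eqn:claim}
\begin{gathered}
\text{if $r$ vanishes on the edges of $F$ that meet $U_m$,}\\
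\text{then $r$ vanishes on all edges that meet $U_m$.}
\end{gathered}
\end{equation}
The case $m=0$ is vacuous. In passing from $m-1$ to $m$, we may assume that $r$ vanishes on all edges meeting $U_{m-1}$, and thus on all $i$-edges meeting $H_m$ except perhaps $e_m$. Also, $r=-\dd u$ on $H_m$ for some $u$. We must show that $u$ is constant on $H_m$ and that $r(e_m)=0$.

First, we run this induction for $r\in\Pi\Lambda_0$, in which case $r$ is mixed. Then $\dd u$ is mixed, within $H_m$, at every vertex other than $S_m$. By Lemma~\ref{lem:max}, $u$ is constant on $H_m$, and $r(e_m)=0$ because $r$ is mixed at $S_m$. This proves \eqref{eqn:claim} on $\Pi\Lambda_0$. It follows that an element of $\Pi\Lambda_0$ vanishing on $F$ is supported on $H$, where it is a mixed gradient, so it is zero. The gradients in $\Lambda_0$ come from functions constant on each component, so $\dim\Pi\Lambda_0=\lvert E_i\rvert-(c-1)=\lvert F\rvert$. Therefore,
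\begin{equation}\label{eqn:free}
\text{elements of $\Pi\Lambda_0$ take arbitrarily prescribed values on $F$.}
\end{equation}

Next, we run the induction for all $r\in\Pi\Lambda$. Suppose that $u$ is not constant on $H_m$. Replacing $r$ by $-r$ if necessary, we may assume that $S_m$ does not minimize $u$ on $H_m$. By \eqref{eqn:free}, choose $r'\in\Pi\Lambda_0$ that vanishes on the edges of $F$ meeting $U_{m-1}$ and has $r'(T,S)=1$ on each edge of $F$ with $S$ in $H_m$ and $T\notin U_m$. Put $\tilde r=r+\varepsilon r'$, and write $\tilde r=-\dd\tilde u$ on $H_m$. For small $\varepsilon>0$, the vertex $S_m$ does not minimize $\tilde u$ on $H_m$. By the induction hypothesis, $\tilde r$ vanishes on all edges meeting $U_{m-1}$.

Let $S$ be a minimizer of $\tilde u$ on $H_m$ that has a neighbor in $H_m$ which is not a minimizer. The values of $\tilde r$ at $S$ on edges of $H_m$ are nonnegative and not all zero. If $S$ has an $i$-edge, it is not $e_m$, so the value there is $0$ if the edge leads to $U_{m-1}$ and $\varepsilon$ otherwise. By Lemma~\ref{lem:pair}, $S$ lies on an $ij$-square $Q$, and $\tilde r$ vanishes on the two edges of $Q$ at $S$. In particular, the $i$-edge at $S$ leads to $U_{m-1}$, so the $j$-edge of $Q$ not containing $S$ has both ends in $U_{m-1}$. The two edges of $Q$ away from $S$ therefore meet $U_{m-1}$, and $\tilde r$ vanishes on all of $Q$. This contradicts the last assertion of Lemma~\ref{lem:pair}.

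Hence $u$ is constant on $H_m$. The only value of $r$ at $S_m$ that could be nonzero is now the one on the $i$-edge $e_m$, and Lemma~\ref{lem:pair}, applied to $\pm r$, rules this out. This proves \eqref{eqn:claim}.

Finally, use \eqref{eqn:free} to choose $f\in\Lambda_0$ such that $r=\Pi(\chi_e+f)$ vanishes on $F$. By \eqref{eqn:claim} with $m=c-1$, the function $r$ is supported on $H$, and there it differs from $\chi_e$ by a gradient.
\end{proof}

\begin{lemma}\label{lem:delete}
For each component $H$ of $G-E_i$, the space $K_H$ is an admissible complement of the gradients on $H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, $K_H$ and the gradients on $H$ span all edge functions on $H$. Suppose that $r\in K_H$ equals $-\dd u$ on $H$, and extend $u$ by zero. Then $r=\dd_iu-\dd u$ on $G$, so $r$ is mixed, and $r=0$ by Lemma~\ref{lem:max} applied to $H$. Thus $K_H$ is a complement, for every $H$.

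Now let $r\in K_H$ equal $\dd_yv-\dd u$ on $H$, where $v$ and $u$ are defined on the vertices of $H$. For each other component $H'$, choose a linear operator $\Psi_{H'}$ on the vertex functions of $H'$ such that $\dd_yv'-\dd\Psi_{H'}v'$, computed on $H'$, lies in $K_{H'}$ for all $v'$. The entry $y_i$ has played no role so far, so we may assume that it is not an eigenvalue of any $\Psi_{H'}$. By (H1) and (H2), there is a $g\in\ell^2(V)$ with $\dd_ig=0$ and $g=y_iv-u$ on $H$. Extend $v$ and $u$ to each $H'$ by
\[
v=(y_i-\Psi_{H'})^{-1}g,\qquad u=\Psi_{H'}v .
\]
Then $y_iv-u=g$ on all of $V$, so $\tilde r=\dd_yv-\dd u$ vanishes on $E_i$. Its restriction to $H$ is $r$, and its restriction to each $H'$ lies in $K_{H'}$. Hence $\tilde r\in K$, so $\tilde r$ is mixed, and therefore $r$ is mixed on $H$.
\end{proof}

\subsection{Construction of the weights}

\begin{proposition}\label{prop:core}
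If $K$ is an admissible complement on a connected subgraph $G$ of the hypercube graph, then $K=\Nul(\dd_w^\ast)$ for some weight $w$.
\end{proposition}

\begin{proof}
We use induction on $\lvert E\rvert$. If $\lvert E\rvert\leq1$, then $K=0$ and any weight will do.

Suppose that $G$ has a cut vertex $S$, so that it is the union of two smaller connected graphs $G_1$ and $G_2$ sharing only $S$. Extend any vertex function $v$ on $G_1$ by the constant $v(S)$ on $G_2$. Then $\Pi\dd_yv=\dd_yv-\dd u$ is mixed, so $u$ is constant on $G_2$, by Lemma~\ref{lem:max} applied to $G_2$ with $X=\{S\}$. Thus $\Pi$ preserves the space of functions supported on $G_1$, and likewise for $G_2$. Gradients on $G_a$ extend by zero to gradients on $G$, so $K=K_1\oplus K_2$, where $K_a$ is an admissible complement on $G_a$. The weights given by induction on $G_1$ and $G_2$ together give a weight $w$ with $K=\Nul(\dd_w^\ast)$.

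We may therefore assume that $G$ is $2$-connected. By Lemma~\ref{lem:delete} and induction, whenever $E_i\neq\emptyset$, each directed cycle $C$ in $G-E_i$ supports a function $k_C\in K$ that is positive along $C$.

Fix a vertex $S$, and take $y=(1,2,\ldots,n)$. The functions $\Pi\dd_yv$, for $v\in\ell^2(V)$, form a subspace, and each is mixed at $S$. By Lemma~\ref{lem:stiemke}, they are all orthogonal to some $q^S$ that is supported on the edges at $S$ and has positive values at $S$. Define $z\in\ell^2(E)$ by
\[
\langle z,f\rangle=\langle q^S,\Pi f\rangle\qquad\text{for all }f\in\ell^2(E).
\]
Then $z$ is orthogonal to every $\dd v$ and every $\dd_yv$. In other words, $z$ is a circulation, and so is the function equal to $jz$ on each $E_j$.

Suppose that $z\neq0$, and let $i$ be the largest player such that $z$ does not vanish on $E_i$. The function $z'$ equal to $(i-j)z$ on each $E_j$ is a circulation. It vanishes on $E_i$ and has the same sign as $z$ on every other edge. Take an $i$-edge on which $z\neq0$. By (H2), it has an endpoint $T$ whose component $H$ in $G-E_i$ does not contain $S$. As $z$ is a circulation, it is nonzero on another edge at $T$, and this edge lies in $H$ by (H1). So $z'$ restricts to a nonzero circulation on $H$, and there is a directed cycle $C$ in $H$ along which $z'$, and hence $z$, is positive. Since $C$ avoids $S$, we obtain the contradiction
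\[
0<\langle z,k_C\rangle=\langle q^S,k_C\rangle=0 .
\]
Hence $z=0$, which means that $q^S\in K^\perp$. Lemma~\ref{lem:reversible} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A Hodge rule is additive, and the equation $\dd_w^\ast r_i(S)=0$ is the compromise property with $q_T$ proportional to $w(T,S)$. Conversely, an additive rule with the compromise property is given by a projection $P$, by Proposition~\ref{prop:projection}. Its kernel is admissible by \eqref{eqn:y}, so it equals some $\Nul(\dd_w^\ast)$ by Proposition~\ref{prop:core}. Thus $v_i=v_{i,w}$.

By (H1), a Hodge rule determines its projection. So $w$ and $w'$ give the same rule if and only if $\Nul(\dd_w^\ast)=\Nul(\dd_{w'}^\ast)$. This holds if and only if $\dd_{w'}^\ast k_{C,w}=0$ for every directed cycle $C$, that is, if and only if $w'/w$ is constant along every cycle. On the hypercube, any two edges with a common vertex lie on a square, so $w'/w$ is then constant.
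\end{proof}

\section{Decompositions on the full hypercube}

In this section, $G$ is the hypercube graph.

\subsection{Testing two players or one player at a time}

If \eqref{eqn:y} is required only for $y$ with at most two nonzero entries, it says that the payoffs of each pair of players are a positive average of the proposals for that pair, with coefficients that may differ from pair to pair. If it is required only for coordinate vectors, it says that each $v_i(S)$ lies strictly between the least and greatest of the numbers $b_i(T,S)$, or else equals all of them.

\begin{theorem}\label{thm:pairs}
On the hypercube graph, the following hold.
\begin{enumerate}[label=(\alph*)]
\item An additive, efficient rule that satisfies \eqref{eqn:y} for all $y$ with at most two nonzero entries is a Hodge rule.
\item For every $n\geq3$, there is a linear, efficient rule with the null-player property that satisfies \eqref{eqn:y} for all coordinate vectors $y$ and is not a Hodge rule. It even has the full compromise property at every $S\neq\emptyset$.
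\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}(a)]
The case $n=1$ is trivial, so let $n\geq2$. Proposition~\ref{prop:projection} gives a projection with kernel $K$, and the results of Section~\ref{sec:squares} apply.

Fix $S$, and let $D(T)$ be the set of players on whose membership $T$ and $S$ agree. For each $T$ with $D(T)\neq\emptyset$ and each $j\in D(T)$ other than $m=\max D(T)$, let $Q(T,j)$ be the $jm$-square through $T$. The other three vertices of this square have smaller sets $D$. The functions $k_{Q(T,j)}$ are linearly independent: among the terms of a nontrivial combination, take one with $\lvert D(T)\rvert$ maximal, and no other term is nonzero on the $j$-edge at $T$. Their number is
\[
\sum_{\emptyset\neq D\subset N}(\lvert D\rvert-1)=n2^{n-1}-2^n+1=\dim K,
\]
so they form a basis of $K$.

The only squares of this basis through $S$ are the $Q(S,j)$, $j<n$. The function $k_{Q(S,j)}$ has just two nonzero values at $S$, of opposite signs, on the $j$-edge and the $n$-edge. We may therefore give $q^S$ the value $1$ on the $n$-edge into $S$ and choose positive values on the other edges into $S$ so that $q^S\in K^\perp$. Now apply Lemma~\ref{lem:reversible}.
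\end{proof}

For part (b), we construct transition rates that violate Kolmogorov's criterion for reversibility (\citet{Kelly1979}), but in a way that no single player can detect.

\begin{lemma}\label{lem:rates}
For $n\geq3$, there exist rates $c(S,T)>0$ for adjacent nonempty $S$ and $T$, vectors $p(S)\in(0,\infty)^3$ for $S\neq\emptyset$, and a triple $z=(z_1,z_2,z_3)$ of circulations such that:
\begin{enumerate}[label=(\roman*)]
\item $z(S,T)=c(S,T)p(S)-c(T,S)p(T)$ for adjacent nonempty $S$ and $T$;
\item $z_{\min(i,3)}$ vanishes on $E_i$ for each $i\in N$;
\item on some square avoiding $\emptyset$, the products of the rates in the two cyclic directions differ.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $n=3$, and abbreviate $\{1,2\}$ to $12$, and so on. All data will be invariant under shifting the players by $1\mapsto2\mapsto3\mapsto1$ and the vectors by $(a_1,a_2,a_3)\mapsto(a_3,a_1,a_2)$. Set
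\begin{gather*}
p(1)=(13,3,38),\qquad p(12)=(19,9,14),\qquad p(N)=(56,56,56),\\
c(1,12)=3,\qquad c(2,12)=4,\qquad c(12,N)=4,\\
c(12,1)=1,\qquad c(12,2)=8,\qquad c(N,12)=1 .
\end{gather*}
Then (i) gives
\begin{gather*}
z(1,12)=(20,0,100),\qquad z(2,12)=(0,-20,-100),\\
z(12,N)=(20,-20,0),
\end{gather*}
and we set $z(\emptyset,1)=(0,-100,100)$. One checks directly that $z$ is conserved at $\emptyset$, $1$, $12$, and $N$, and that (ii) holds. Around the square $3\to13\to N\to23\to3$, the product of the rates is $96$, and in the reverse direction it is $16$. Note also that $z_3=20$ on each edge of this directed square.

For $n>3$, we stretch this example in the third direction. We mark the three-player data by a superscript $\circ$ and write $X^+=X\cup\{3\}$. Consider the graph with vertices $(X,s)$, where $X\subset\{1,2\}$ and $0\leq s\leq m=n-2$. Each layer $s$ is a square of $1$-edges and $2$-edges, and vertical edges, which play the role of $3$-edges, join $(X,s)$ to $(X,s-1)$. We construct data on this graph, with $(\emptyset,0)$ in place of $\emptyset$, depending on a small $\varepsilon>0$. Let $\zeta(X,s)$ be the value of $z$ from $(X,s)$ to $(X,s-1)$, which we always define by conservation at $(X,s)$.

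On layer $m$, copy $p^\circ$, $c^\circ$, and $z^\circ$ from the square of coalitions $X^+$. For $s=m-1,\ldots,1$ in turn, put
\[
p(X,s)=p(X,s+1)-\varepsilon\zeta(X,s+1),
\]
and give the edges between layers $s+1$ and $s$ the rate $1/\varepsilon$ in both directions. On each $i$-edge of layer $s$, choose the two rates so that (i) gives $z_i=0$ and gives $z_3$ equal to $\varepsilon$ times its value on the corresponding edge of layer $m$. This is a $2\times2$ linear system. It is nonsingular at $\varepsilon=0$, because the corresponding edge has $z_i^\circ=0$ and $z_3^\circ\neq0$. Inductively, as $\varepsilon\to0$, the rates in layer $s$ divided by $\varepsilon$ tend to the original positive rates, while
\[
p(X,s)\to p^\circ(X^+),\qquad\zeta(X,s)\to z^\circ(X^+,X).
\]
Since $z_3$ is constant around each layer, the third entry of $\zeta(X,s)$ is zero.

In layer $0$, write $X$ for $(X,0)$. Keep the original rates on the vertical edge at $12$, and define $p(12)$ by (i) on that edge. If $\zeta(12,1)=(\zeta_1,\zeta_2,0)$, set
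\[
z(1,12)=(-\zeta_1,0,100),\qquad z(2,12)=(0,-\zeta_2,-100),
\]
so that $z$ is conserved at $12$. For $X=1$ and $X=2$, keep the rate $\gamma=c^\circ(X,12)$ from $X$ to $12$. Let $b$ be the unknown reverse rate, and let $a$ and $a'$ be the unknown downward and upward rates on the vertical edge at $X$. Condition (i) on these two edges reads
\begin{align*}
\gamma\,p(X)&=z(X,12)+b\,p(12),\\
\zeta(X,1)&=a\,p(X,1)-\frac{a'}{\gamma}z(X,12)-\frac{a'b}{\gamma}p(12).
\end{align*}
The second equation is a $3\times3$ linear system for $a$, $a'$, and $a'b$. At $\varepsilon=0$, it is solved by the original rates. It is nonsingular there, because $p^\circ(X^+)$, $p^\circ(X)$, and $p^\circ(12)$ have determinant $\pm6000$. Hence, for small $\varepsilon$, it has a positive solution, and the first equation gives a positive $p(X)$.

Define $z(\emptyset,1)$ and $z(\emptyset,2)$ by conservation at $1$ and $2$. Conservation at the one remaining vertex, $\emptyset$, is then automatic. Condition (ii) holds on these last two edges because, for $i=1,2$, the net flow of $z_i$ across the cut formed by the $i$-edges is zero.

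Finally, pull the data back to the hypercube along the map
\[
S\mapsto\bigl(S\cap\{1,2\},\lvert S\setminus\{1,2\}\rvert\bigr),
\]
dividing $z$ and the rates on each edge by the number of hypercube edges above it. This preserves (i) and (ii), and by symmetry it preserves conservation. Layer $m$ lifts to a single square, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}(b)]
Take the data of Lemma~\ref{lem:rates}. For $T\sim\emptyset$, choose $c(T,\emptyset)>0$ so large that all entries of
\[
a(T)=z(\emptyset,T)+c(T,\emptyset)p(T)
\]
are positive. Define $v_i$ by $v_i(\emptyset)=0$ and
\begin{equation}\label{eqn:chain}
\sum_{T\sim S}c(S,T)\,r_i(S,T)=0\qquad\text{for all }S\neq\emptyset .
\end{equation}
This is a square linear system, whose homogeneous version has only the zero solution by Lemma~\ref{lem:max}. The resulting rule is therefore well defined, linear, and efficient, and it has the null-player property. By \eqref{eqn:chain}, it has the compromise property at each $S\neq\emptyset$.

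Let $\kappa=\min(i,3)$. Since $z_\kappa$ is a circulation vanishing on $E_i$, it is orthogonal to $r_i=\dd_iv-\dd v_i$. Using (i) and the definition of $a$, we get
\[
0=\langle z_\kappa,r_i\rangle=\sum_{S\neq\emptyset}p_\kappa(S)\sum_{T\sim S}c(S,T)\,r_i(S,T)+\sum_{T\sim\emptyset}a_\kappa(T)\,r_i(\emptyset,T).
\]
The double sum vanishes by \eqref{eqn:chain}, so $r_i$ is mixed at $\emptyset$ as well.

If this were the Hodge rule with weight $w$, its residuals would span $\Nul(\dd_w^\ast)$, so every $k_{C,w}$ would satisfy \eqref{eqn:chain}. Taking $C$ to be a square through $S$ shows that $c(S,T)/w(S,T)$ does not depend on $T$. The products of the rates in the two directions around any square avoiding $\emptyset$ would then agree, contrary to (iii).
\end{proof}

\subsection{Symmetric and unweighted decompositions}

We can now give the exact converse of Theorem~\ref{thm:ST} in the symmetric case. Say that a rule \emph{ignores null players} if $\dd_iv=0$ implies $\dd_iv_j=0$ for all $j$; this is part of the null-player axiom of \citet{Lim2021a}. Say that it is \emph{self-dual} if $(v^\dagger)_i=(v_i)^\dagger$, where $v^\dagger(S)=v(N)-v(N\setminus S)$.

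\begin{corollary}
The additive, symmetric rules with the compromise property are exactly the Hodge rules with weights of the form $w(S,S\cup\{i\})=w_{\lvert S\rvert}$. Among them, the unweighted rule is the only one that ignores null players and is self-dual.
\end{corollary}

\begin{proof}
Conjugating a Hodge rule by a permutation, or by duality, gives the Hodge rule whose weight is transported by that permutation, or by complementation. By Theorem~\ref{thm:main}, the rule is unchanged if and only if the weight is multiplied by a constant, and summing over all edges shows that this constant is $1$. This proves the first statement, and it shows that self-duality means $w_k=w_{n-1-k}$ for all $k$.

Suppose that the rule ignores null players, and let $\dd_nv=0$. Each residual then vanishes on $E_n$ and is the same on the two components of $G-E_n$. Hence the weights $w_{\lvert S\rvert}$ and $w_{\lvert S\rvert+1}$ give the same Hodge rule for the first $n-1$ players, so $w_{k+1}/w_k$ does not depend on $k$. Together with $w_0=w_{n-1}$, this forces $w$ to be constant. Conversely, let $w$ be constant and $\dd_iv=0$. The unweighted components of the game without player $i$, extended so as not to depend on $i$, satisfy the defining equations on $G$. So the unweighted rule ignores null players.
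\end{proof}

\section{Values of the grand coalition}

Finally, we identify the allocations that the rules of Theorem~\ref{thm:main} make at the grand coalition. Let $G$ again be a connected subgraph, with $\emptyset,N\in V$. A \emph{unit flow} is an $F\in\ell^2(E)$ with $\dd^\ast F=\delta_N-\delta_\emptyset$, where $\delta_S$ is the indicator function of the vertex $S$. It defines the value $\psi_i^F(v)=\langle F,\dd_iv\rangle$. The description of values by flows goes back to \citet{Weber1988} (see also \citet{AgDiEs2010}), and \citet{LaGr2009} used electrical currents to define a value for games with restricted cooperation. The next result is a short application of that point of view.

\begin{proposition}\label{prop:value}
Let $F$ be a unit flow and $w$ a weight. Then $v_{i,w}(N)=\psi_i^F(v)$ for all $v$ and $i$ if and only if $F=w\,\dd h$ for some $h\in\ell^2(V)$.
\end{proposition}

\begin{proof}
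The equation $\dd_w^\ast\dd h=\delta_N-\delta_\emptyset$ has a solution, unique up to a constant, so there is exactly one unit flow of the form $w\,\dd h$. Since $\dd_iv-\dd v_{i,w}\in\Nul(\dd_w^\ast)$,
\[
v_{i,w}(N)=\langle\dd_w^\ast\dd h,v_{i,w}\rangle=\langle w\,\dd h,\dd v_{i,w}\rangle=\langle w\,\dd h,\dd_iv\rangle .
\]
By (H1), different flows define different values.
\end{proof}

A \emph{random-order value} pays each player the expected marginal contribution when the players arrive in a random order. It equals $\psi^F$, where $F(e)$ is the probability that the growing coalition traverses $e$.

\begin{corollary}\label{cor:values}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item On the hypercube graph, $v_{i,w}(N)=\phi_i(v)$ for all $v$ and $i$ if and only if
\[
w(S,S\cup\{i\})=\frac{\lvert S\rvert!\,(n-1-\lvert S\rvert)!}{n!\,\bigl(h(S\cup\{i\})-h(S)\bigr)}
\]
for some $h\colon2^N\to\R$ that is strictly increasing under inclusion.
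\item Every random-order value $\psi^F$ is given by $v_{i,w}(N)$, where $G$ consists of the edges with $F>0$ and $w=F$.
\end{enumerate}
\end{corollary}

\begin{proof}
The Shapley value has $F(S,S\cup\{i\})=\lvert S\rvert!\,(n-1-\lvert S\rvert)!/n!$, which gives (a). For (b), take $h(S)=\lvert S\rvert$.
\end{proof}

\begin{remark}
Part (a) shows that symmetry of the weights is far from necessary: the weights giving the Shapley value form a family of dimension $2^n-1$, while the symmetric weights form one of dimension $n$. Part (b) answers the question in \citep[Section~4.1]{StTe2019} of whether player weights and weight systems can be converted into edge weights, since the weighted Shapley values are random-order values \citep{KaSa1987}. For positive player weights, every order has positive probability, so $G$ is the whole hypercube. Part (b) also covers the value of \citet{FaKe1992}, which averages over the orders compatible with given precedence constraints.
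\end{remark}

\section{Conclusion}

Additivity and the compromise property characterize the weighted Hodge decompositions of cooperative games, on every connected graph of feasible coalitions. The least-squares problem and the reversible random walk used to construct these decompositions in earlier work are thus consequences of a local requirement on payoffs. The weights can be recovered from the rule, up to rescalings that leave it unchanged.

On the full hypercube with at least three players, two is exactly the number of players that must be tested together. We have not determined whether two also suffice on every subgraph, nor have we characterized the limits of Hodge rules as some weights tend to zero.

\end{document}
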